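# Projective amalgamation for welds and for simple maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solecki proved that the weld-division maps between the stellar subdivisions of a finite complex $\mathbf A$ have projective amalgamation, and that the canonical quotient of their Fraïssé limit is $|\mathbf A|$. We strengthen this in two directions. First, division is unnecessary: composites of welds already have amalgamation, and we determine exactly which pairs of simplicial maps they amalgamate. Second, amalgamation holds for all face-preserving maps with contractible fibres on each face. This is the largest class containing the welds and closed under division for which Solecki's theorems hold.

## 1. Introduction

### 1.1. Setting

All complexes are finite. A *marked complex* is a complex $K$ with subcomplexes $K_j$ indexed by a fixed, possibly empty, finite set. Subdivisions inherit markings. An isomorphism or homeomorphism is *marked* if it carries each $|K_j|$ onto $|L_j|$.

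A *stellar subdivision* is the result of finitely many starrings. If $tK$ is obtained by starring $K$ at an interior point $z$ of a simplex $t$, a *weld* $tK\to K$ fixes the old vertices and sends $z$ to a vertex of $t$. A *weld composite* is a composite of welds and marked isomorphisms.

Let $f:K\to L$ be simplicial and let $z$ be interior to $s\in L$. Star $L$ at $z$. Star every $t\in K$ with $f(t)=s$, larger simplices first, at an interior point lying over $z$. The same PL map $|f|$ is simplicial for the new triangulations. This is Solecki's *division* $sf$. The *weld-division maps* form the smallest class that contains the weld composites and is closed under composition and division.

Fix a complex $\mathbf A$, marked by its closed simplices. A *triangulation of $\mathbf A$* is a marked complex $(A,(A_\alpha)_{\alpha\in\mathbf A})$ admitting a marked PL homeomorphism to $|\mathbf A|$. As objects we take either all triangulations of $\mathbf A$ or, as in [So], those isomorphic to stellar subdivisions of $\mathbf A$. All results hold for both choices.

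A simplicial map $f:B\to A$ between objects is *grounded* if $f(B_\alpha)=A_\alpha$ for all $\alpha$. It is *simple* if, in addition, every restriction $|B_\alpha|\to|A_\alpha|$ has contractible fibres. Write $\mathcal W$, $\mathcal D$ and $\mathcal S$ for the weld composites, the weld-division maps and the simple maps between objects.

Maps $u,v$ *amalgamate* $f,g$ if $fu=gv$. A category *has amalgamation* if any two of its maps with a common codomain are amalgamated within it.

Let $\mathcal K\supseteq\mathcal W$ be a category of grounded maps with amalgamation. It is a projective Fraïssé class [IS], since joint projection follows from Theorem A below with $X$ a point. So it has a generic sequence $(A_n)$, whose vertex sets have an inverse limit $\mathbb A$. Put $aRb$ if $\{a_n,b_n\}\in A_n$ for all $n$. We say that $\mathcal K$ *realizes* $\mathbf A$ if there is a continuous surjection $\Phi:\mathbb A\to|\mathbf A|$ such that
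$$\Phi(a)=\Phi(b)\iff aRb,\qquad \Phi(a)\in|\alpha|\iff a_n\in (A_n)_\alpha\text{ for all }n.$$
Thus $R$ is transitive, and the canonical quotient $\mathbb A/R$ is $|\mathbf A|$ with its faces.

### 1.2. Previous results

Solecki proved that $\mathcal D$ has amalgamation and realizes $\mathbf A$ [So, Theorems 3.1–3.3 and 15.1]. In his sharpest form [So, Theorem 13.1], one amalgamating map is a special weld composite and the other is a general weld-division map. He also showed that $\mathcal W$ dominates $\mathcal D$ [So, Theorem 10.1]. Here $\mathcal F$ *dominates* $\mathcal K\supseteq\mathcal F$ if every $f\in\mathcal K$ has some $g\in\mathcal K$ with $fg\in\mathcal F$.

Earlier, Panagiotopoulos and Solecki [PS] brought cellular maps into this subject. They defined the *domination closure* of $\mathcal F$ as the largest category that $\mathcal F$ dominates. For their "selection maps" they bounded this closure above and below, with equality in dimension at most 3 or under the 4-dimensional PL Poincaré conjecture. Their amalgamation proof has a gap, as reported in [So]. I know of no later improvement of these results.

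### 1.3. New results

For a simplicial map $f:K\to X$ and $\sigma\in X$, the *block* $N_f(\sigma)\subseteq|K|$ is the subcomplex of the barycentric subdivision $\operatorname{sd}K$ spanned by the barycentres $\hat\tau$ with $f(\tau)\supseteq\sigma$. These are Cohen's dual cells of a map [C1].

For $f:K\to X$ and $g:L\to X$, write $f\sim g$ if some marked PL homeomorphism $|K|\to|L|$ carries $N_f(x)$ onto $N_g(x)$ for every vertex $x$ of $X$. A map between marked complexes is *cellular* if $f\sim\mathrm{id}$. Let $\mathcal C$ be the class of cellular maps between objects.

**Theorem A.** *Let $K,L$ be marked complexes, $X$ any complex, and $f:K\to X$, $g:L\to X$ any simplicial maps. The following are equivalent:*

1. *$f\sim g$;*
2. *$f,g$ are amalgamated by two weld composites;*
3. *$f,g$ are amalgamated by two weld-division maps.*

*Moreover $\mathcal W\subseteq\mathcal D\subseteq\mathcal C\subseteq\mathcal S$. Hence every category between $\mathcal W$ and $\mathcal C$, including $\mathcal W$ itself, has amalgamation with both amalgamating maps in $\mathcal W$.*

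The case where $X$ is a point is the Adiprasito–Pak theorem [AP], which we use.

**Theorem B.**

1. *$\mathcal S$ is a category, is closed under division, and has amalgamation.*
2. *Let $\mathcal K\supseteq\mathcal W$ be a category of grounded maps with amalgamation. If $\mathcal K\subseteq\mathcal S$, then $\mathcal K$ realizes $\mathbf A$. If $\mathcal K$ is closed under division, the converse holds.*

By definition, $\mathcal D$ is the smallest division-closed category containing $\mathcal W$. Theorem B shows that $\mathcal S$ is the largest one that has amalgamation and realizes $\mathbf A$.

Let $\Theta$ be the commutative monoid of oriented PL homotopy 4-spheres under connected sum, written additively. For a simple map $f:B\to A$, each 4-dimensional set $N_f(\sigma)\cap|B_\alpha|$ is a homotopy ball. Capping these off gives a $\Theta$-valued function $\theta_f$, defined precisely in §5.

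**Theorem C.**

1. *Simple maps $f,g$ with a common codomain are amalgamated in $\mathcal W$, or equivalently in $\mathcal D$, if and only if $\theta_f=\theta_g$.*
2. *The domination closure of $\mathcal W$, and of $\mathcal D$, among grounded maps is*
$$\mathcal I=\{f\in\mathcal S:\text{ all values of }\theta_f\text{ are invertible in }\Theta\}.$$
3. *If $\dim\mathbf A\le3$, then $\mathcal C=\mathcal S$. If $\dim\mathbf A=4$, then $\mathcal C=\mathcal S$ if and only if $\Theta$ has no nonzero invertible element (the 4-dimensional Schoenflies conjecture). If $\dim\mathbf A\ge5$, then $\mathcal C=\mathcal S$ if and only if $\Theta=0$.*

Exotic 4-spheres have been announced in [O]. Granting this, simple maps in dimension at least 5 cannot always be amalgamated by weld-division maps. Nothing below depends on [O].

We also answer Question 16.2 of [So].

**Corollary D.** *$\mathcal D$ has the Ramsey property if and only if $\dim\mathbf A\le1$.*

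In §7 we show that the inclusions $\mathcal W\subseteq\mathcal D\subseteq\mathcal C$ are strict in general.

## 2. Tools

### 2.1. Quoted results

We use basic PL topology [RS], including the disc theorem and the fact that a collapsible PL manifold is a ball. Derived subdivisions are stellar, and every subdivision of a complex is refined by an iterated derived subdivision [Z, Lemma 4]. We also use the following results.

**(P1)** [AP, Theorem 1.1] *Two geometric triangulations of the same polyhedron have a common stellar subdivision.*

It follows that every PL homeomorphism $h:|K|\to|L|$ is a simplicial isomorphism between stellar subdivisions of $K$ and $L$. Indeed, take an iterated derived subdivision $K_1$ of $K$ on whose simplices $h$ is linear, and apply (P1) to $h(K_1)$ and $L$.

**(P2)** [C1, §5] *Let $K$ triangulate a compact PL $n$-manifold, let $f:K\to X$ be simplicial, and let $\sigma\in f(K)$. Then $N_f(\sigma)$ is a PL manifold of dimension $n-\dim\sigma$, with boundary*
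$$\big(N_f(\sigma)\cap\partial|K|\big)\cup\bigcup_{\rho\supsetneq\sigma}N_f(\rho).$$
*It collapses to a copy of the fibre of $|f|$ over any interior point of $\sigma$.*

**(P3)** [Sm, F, MT] *A compact contractible topological manifold bounded by a sphere is a topological ball. A compact contractible PL manifold of dimension other than 4, bounded by a PL sphere, is a PL ball.*

**(P4)** *Every PL homotopy sphere of dimension at least 4 bounds a compact contractible PL manifold.* In dimension at least 5 it is a PL sphere. In dimension 4 it is smoothable and h-cobordant to $S^4$ [KM].

**(P5)** *Let $W_1,W_2$ be compact contractible oriented PL $k$-manifolds, and let $h:\partial W_1\to\partial W_2$ be an orientation-preserving PL homeomorphism. Then $h$ extends to a PL homeomorphism $W_1\to W_2$ if $k\ge5$. It also extends if $k=4$, the boundaries are 3-spheres, and the capped-off manifolds are equal in $\Theta$.*

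For $k=4$, (P5) is the disc theorem. For $k\ge5$, the homotopy sphere $W_1\cup(\partial W_1\times[0,1])\cup_hW_2$ bounds a contractible manifold by (P4), and the relative h-cobordism theorem [RS, Chapter 6] applies to that manifold.

### 2.2. Blocks and systems

A point with carrier $\tau_0\subset\dots\subset\tau_k$ in $\operatorname{sd}K$ lies in $N_f(\sigma)$ exactly when $\sigma\subseteq f(\tau_0)$. Thus blocks commute with restriction to subcomplexes, and
$$N_f(\sigma)=\bigcap_{x\in\sigma}N_f(x),\qquad N_{fu}(\sigma)=\bigcup_\tau N_u(\tau),\tag{1}$$
where $\tau$ runs over the simplices that $f$ maps bijectively onto $\sigma$. Write $D(\sigma)=N_{\mathrm{id}}(\sigma)$. By (1),
$$u\text{ cellular}\ \Longrightarrow\ fu\sim f.\tag{2}$$
In particular, cellular maps are closed under composition.

Let $P$ be a finite poset with a dimension function. A *$P$-system* is a compact polyhedron $E$ with subpolyhedra $E_c$, $c\in P$, called *pieces*, such that:

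- $E_c$ is a nonempty compact PL manifold of dimension $\dim c$;
- $\partial E_c=\bigcup_{d<c}E_d$;
- the interiors of the pieces partition $E$.

These are versions of the mock bundles of [BRS]. An *isomorphism* of systems is a piece-preserving PL homeomorphism. Two $P$-systems of balls are isomorphic, by coning over one piece at a time. Call a system *contractible* if all its pieces are contractible.

**Lemma 1.** *Let $E,F$ be $P$-systems.*

1. *If a union of pieces of $F$ is a PL manifold, then so is the corresponding union in $E$, with corresponding boundary.*
2. *If $E$ and $F$ are contractible systems, there is a map $F\to E$ sending each $F_c$ into $E_c$. It is unique up to homotopy through such maps, and it is a homotopy equivalence between all corresponding unions of pieces.*

*Proof.* (1) Let $p\in\operatorname{int}E_c$. Its link in $E_c$ is a sphere of dimension $\dim c-1$. For $d>c$, its link in $E_d$ is a ball, bounded by the union of its links in the $E_e$ with $c\le e<d$. The same holds for any $q\in\operatorname{int}F_c$. Identify the two spheres, extend over the balls by coning, and cone once more. This gives a piece-preserving PL homeomorphism between neighbourhoods of $p$ and $q$.

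(2) Construct maps in both directions, and the required homotopies, one piece at a time. Each extension exists because its target is contractible. ∎

For a triangulation $A$ of $\mathbf A$, let $P(A)=\{(\sigma,\alpha):\sigma\in A_\alpha\}$. Put $(\rho,\beta)\le(\sigma,\alpha)$ if $\rho\supseteq\sigma$ and $\beta\subseteq\alpha$, and put $\dim(\sigma,\alpha)=\dim\alpha-\dim\sigma$.

If $f:B\to A$ is grounded, (P2) shows that the sets
$$N_f(\sigma,\alpha)=N_f(\sigma)\cap|B_\alpha|$$
form a $P(A)$-system $N_f$. For $f=\mathrm{id}$ they are balls $D(c)$, which we call the *cells* of $A$. Cellular maps are grounded, since $\sigma\in f(B_\alpha)$ exactly when $N_f(\sigma)$ meets $|B_\alpha|$.

**Lemma 2.** *Let $f,g$ be grounded maps to $A$.*

1. *$f\sim g$ if and only if $N_f$ and $N_g$ are isomorphic. In particular, $f$ is cellular if and only if all $N_f(c)$ are PL balls.*
2. *$f$ is simple if and only if $N_f$ is a contractible system.*
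3. *If the restrictions of $f$ to the faces have collapsible fibres, then $f$ is cellular.*
4. *If $u$ is simple, then $\operatorname{sd}u:N_{fu}(c)\to N_f(c)$ is a homotopy equivalence.*

*Proof.* Part 1 follows from (1) and coning. Parts 2 and 3 follow from (P2). For part 4, $\operatorname{sd}u$ maps each $N_u(d)$ into $D(d)$. By (1), $N_{fu}(c)$ and $N_f(c)$ are corresponding unions of these pieces, so Lemma 1(2) applies. ∎

Hence $\mathcal C\subseteq\mathcal S$, and $\mathcal S$ is a category. It is closed under division because $|sf|=|f|$.

## 3. Proof of Theorem A

**Lemma 3.** *Weld-division maps are cellular.*

*Proof.* We have $s(fg)=(sf)g_1$, where $g_1$ is obtained by dividing $g$ at all simplices $t$ with $f(t)=s$, larger ones first. Indeed, both sides star the simplices that $fg$ maps onto $s$, with supersets before subsets, and the result does not depend on the choice of such an order [So, Lemmas 1.1 and 9.6]. So every weld-division map is a composite of marked isomorphisms and iterated divisions of welds. It suffices to treat the latter.

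Let $\pi:tK\to K$ send the new vertex $z$ to $p\in t$. Regard $\pi$ as a grounded map between triangulations of $K$ itself. Over a simplex $\alpha\not\supseteq t$ it is the identity. If $\alpha\supseteq t$, the simplices of the subdivided $\alpha$ that map onto $\sigma\subseteq\alpha$ are:

- only $\sigma$, if $p\notin\sigma$;
- only $(\sigma\setminus\{p\})\cup\{z\}$, if $t\subseteq\sigma$;
- $\sigma$, $(\sigma\setminus\{p\})\cup\{z\}$ and $\sigma\cup\{z\}$, otherwise.

So all fibres are points or segments. Division does not change fibres. By Lemma 2(3), every iterated division of $\pi$ is cellular, through a homeomorphism that preserves each simplex of $K$. Such a homeomorphism preserves any marking of $K$. ∎

The next lemma gives weld composites whose effect does not depend on the sequence of starrings. Fix a linear order on the vertices of $X$. For $f:K\to X$ and $p\in|K|$, put
$$\lambda_f(p)=\min\{x:p\in N_f(x)\}.$$

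**Lemma 4.** *For every stellar subdivision $M$ of $\operatorname{sd}K$ there is a weld composite $u:M\to K$ such that $f(u(z))=\lambda_f(z)$ for every vertex $z$ of $M$.*

*Proof.* We have $\lambda_f(\hat\tau)=\min f(\tau)$. If $p$ has carrier $\tau_0\subset\dots\subset\tau_k$ in $\operatorname{sd}K$, then
$$\lambda_f(p)=\min f(\tau_0)=\max_i\lambda_f(\hat\tau_i).$$
Suppose that $p$ is a convex combination, with positive coefficients, of points $p_0,\dots,p_r$ in one simplex of $\operatorname{sd}K$. The carrier of $p$ is the union of their carriers, so
$$\lambda_f(p)=\max_i\lambda_f(p_i).\tag{3}$$

For $M=\operatorname{sd}K$, send each $\hat\tau$ to a vertex of $\tau$ on which $f$ is least. This is a weld composite, since $\operatorname{sd}K$ arises by starring the simplices of $K$ in order of decreasing dimension.

Now suppose that $u$ has been constructed for $M$, and star $M$ at an interior point $z$ of a simplex $t$. By (3), some vertex $p$ of $t$ has $\lambda_f(p)=\lambda_f(z)$. Compose $u$ with the weld $z\mapsto p$. ∎

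*Proof of Theorem A.* Suppose that $h$ witnesses $f\sim g$. Then $\lambda_g\circ h=\lambda_f$. By (P1), $h$ is a marked isomorphism $M\to M_1$ between stellar subdivisions of $\operatorname{sd}K$ and $\operatorname{sd}L$. Lemma 4 gives weld composites $u:M\to K$ and $v:M_1\to L$. On the vertices of $M$,
$$fu=\lambda_f=\lambda_gh=g(vh).$$
This proves 1⇒2, and 2⇒3 is trivial.

If weld-division maps $u,v$ satisfy $fu=gv$, then Lemma 3 and (2) give $f\sim fu=gv\sim g$. This proves 3⇒1.

The inclusions follow from Lemmas 2 and 3. Finally, any $f,g\in\mathcal C$ with a common codomain satisfy $f\sim\mathrm{id}\sim g$. ∎

## 4. Every system comes from a simplicial map

Let $A$ be a triangulation of $\mathbf A$ and let $E$ be a $P(A)$-system. Put
$$E^\alpha=\bigcup_\sigma E_{(\sigma,\alpha)},\qquad E_\sigma=\bigcup_\alpha E_{(\sigma,\alpha)}.$$
Then $E_{(\sigma,\alpha)}=E_\sigma\cap E^\alpha$. By Lemma 1(1), $E^\alpha$ is a PL manifold with boundary $\bigcup_{\beta\subsetneq\alpha}E^\beta$.

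Let $T$ be a triangulation of $E$ in which all pieces are subcomplexes. For $\tau\in T$, let $\rho(\tau)$ be the set of vertices $x$ of $A$ with $\tau\subseteq E_x$. This is a simplex of $A$, and it can only shrink as $\tau$ grows.

**Lemma 5.** *Choose any vertex $\mu(\hat\tau)\in\rho(\tau)$ for each $\tau\in T$. Then $\mu:\operatorname{sd}T\to A$ is simplicial. There is a PL homeomorphism $h$ of $E$ that preserves every $E^\alpha$ and every dual cone $D(\tau)$ of $T$, and satisfies $h(N_\mu(\sigma))=E_\sigma$ for all $\sigma\in A$.*

*Proof.* A chain with smallest member $\tau$ is mapped into $\rho(\tau)$, so $\mu$ is simplicial.

The dual cells $Q=D(\tau)\cap E^\alpha$, for $\tau\subseteq E^\alpha$, form a system of balls. We construct $h$ on them by induction on dimension. Write $Q=\hat\tau*\dot Q$, where $\dot Q\subseteq\partial Q$ is the union of the dual cells in $E^\alpha$ of the simplices properly containing $\tau$. Put
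$$U_\sigma=N_\mu(\sigma)\cap Q,\qquad V_\sigma=E_\sigma\cap Q.$$
By induction, $h$ is defined on $\partial Q$, preserves $\dot Q$, and carries $U_\sigma\cap\partial Q$ onto $V_\sigma\cap\partial Q$.

Both $U_\sigma$ and $V_\sigma$ are empty unless $\sigma\subseteq\rho(\tau)$, so assume this inclusion. Then $V_\sigma$ is the dual cell of $\tau$ in the manifold $E_{(\sigma,\alpha)}$. It is a ball of dimension $\dim Q-\dim\sigma$, with boundary
$$(V_\sigma\cap\partial Q)\cup\bigcup_{\sigma'\supsetneq\sigma}V_{\sigma'}.$$
By (P2) applied to $\mu|Q$, the set $U_\sigma$, if nonempty, is a manifold of the same dimension with the analogous boundary.

It suffices to show that $U_\sigma$ is nonempty and collapsible. Then it is a ball, and $h$ extends over $Q$ by coning $U_\sigma\to V_\sigma$ in order of decreasing $\sigma$.

Let $m=\mu(\hat\tau)$. If $\sigma=\{m\}$, then $U_\sigma$ collapses to the fibre of $\mu|Q$ over $m$. This fibre is a cone with apex $\hat\tau$.

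Otherwise $\sigma_0=\sigma\setminus\{m\}$ is nonempty, and
$$\tau\subseteq E_{(\sigma_0\cup\{m\},\alpha)}\subseteq\partial E_{(\sigma_0,\alpha)}.$$
So $E_{\sigma_0}\cap\dot Q$, which is a copy of the link of $\tau$ in $E_{(\sigma_0,\alpha)}$, is a ball. By induction, $Y_0=N_\mu(\sigma_0)\cap\dot Q$ is a ball too. Let $Y=N_\mu(\sigma)\cap\dot Q\subseteq Y_0$.

The simplices of $Q$ whose image contains $\sigma$ are of two kinds:

- $\eta\in\dot Q$ with $\mu(\eta)\supseteq\sigma$;
- $\eta\cup\{\hat\tau\}$, where $\eta\in\dot Q$ and $\mu(\eta)\supseteq\sigma_0$.

Label these $(\eta,0)$ and $(\eta,1)$ respectively. Inclusion becomes the product order. Taking order complexes gives
$$U_\sigma\cong(Y\times[0,1])\cup(Y_0\times\{1\}),$$
which collapses to the ball $Y_0$. ∎

## 5. Amalgamation of simple maps

Attaching homotopy spheres to dual cells is an idea from the resolution theory of Cohen [C2] and Sullivan [Su].

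Let $E$ be a contractible $P(A)$-system. By induction and (P3), its pieces of dimension at most 3 are balls. Each 4-dimensional piece $E_c$ is therefore bounded by a 3-sphere. An orientation of $D(c)$ orients $E_c$ through the map of Lemma 1(2). Capping off $E_c$ gives an element $\theta_E(c)\in\Theta$.

A *labelling* of $A$ is a function from the oriented 4-cells of $A$ to $\Theta$ that commutes with reversal of orientation. Thus $\theta_E$ is a labelling. For a simple map $f$, put $\theta_f=\theta_{N_f}$.

**Lemma 6.** *Contractible $P(A)$-systems $E,F$ are isomorphic if and only if $\theta_E=\theta_F$.*

*Proof.* An isomorphism respects the orientations, by the uniqueness in Lemma 1(2). This proves necessity. For sufficiency, build the isomorphism by induction on dimension, using coning in dimensions at most 3 and (P5) in higher dimensions. ∎

Identify the 3-skeleton of $E$ with that of the cell system of $A$. By (P5), each 4-dimensional piece is then $D(c)\mathbin\#\theta_E(c)$ relative to its boundary. So, if $W\subseteq|A|$ is a connected oriented PL 4-manifold that is a union of 4-cells, then
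$$\bigcup_{D(c)\subseteq W}E_c\ \cong\ W\mathbin\#\sum_{D(c)\subseteq W}\theta_E(c),\tag{4}$$
where $c$ runs over 4-cells, oriented from $W$.

Call a labelling $\theta$ *admissible* if $\sum_x\theta(x,\alpha)=0$ for every 4-dimensional $\alpha\in\mathbf A$. Here $x$ runs over the vertices of $A_\alpha$, and the cells are oriented from $|A_\alpha|$. For a simple map $f:B\to A$, both $|A_\alpha|$ and $|B_\alpha|$ are balls, so (4) shows that $\theta_f$ is admissible.

Now let $u:C\to B$ and $f:B\to A$ be simple, and let $c$ be an oriented 4-cell of $A$. By (1), we may apply (4) to $E=N_u$ and $W=N_f(c)$. The orientations agree, again by the uniqueness in Lemma 1(2). We get
$$\theta_{fu}(c)=\theta_f(c)+\sum_{D(d)\subseteq N_f(c)}\theta_u(d),\tag{5}$$
where $d$ runs over 4-cells of $B$.

**Lemma 7.** *Every admissible labelling $\theta$ of $A$ equals $\theta_f$ for a simple map $f:B\to A$, where $B$ is a stellar subdivision of $\mathbf A$.*

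*Proof.* We build a contractible system $E$. Start with the cells of $A$ of dimension at most 3. For each 4-cell $c$, attach $D(c)\mathbin\#\theta(c)$.

Let $\dim c\ge5$, and suppose that all pieces of smaller dimension have been built. Compare $\bigcup_{d<c}E_d$ with $\partial D(c)$. By Lemma 1, it is a closed PL manifold and a homotopy sphere. By (P4) it bounds a contractible PL manifold, which we attach as $E_c$.

By Lemma 1, each $E^\alpha$ is a contractible manifold. By induction on $\dim\alpha$, it is a PL ball: use (P3) if $\dim\alpha\ne4$, and use (4) and admissibility if $\dim\alpha=4$. By coning we may therefore identify $(E,(E^\alpha))$ with $|\mathbf A|$ and its faces.

Let $T$ be an iterated derived subdivision of $\mathbf A$ in which all pieces of $E$ are subcomplexes. Lemma 5 gives $f:\operatorname{sd}T\to A$ whose blocks form a system isomorphic to $E$. So $f$ is grounded and simple, and $\theta_f=\theta$. ∎

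**Lemma 8.** *Let $f:B\to A$ be simple and let $\theta$ be an admissible labelling of $A$. There is $u\in\mathcal S$ with $\theta_{fu}=\theta_f+\theta$, such that every nonzero value of $\theta_u$ is a value of $\theta$.*

*Proof.* For each 4-cell $c$ of $A$, choose one 4-cell of $B$ inside $N_f(c)$. Distinct $c$ give distinct cells. Label the chosen cell, oriented from $N_f(c)$, by $\theta(c)$. Label all other 4-cells of $B$ by $0$.

Over each 4-dimensional face of $\mathbf A$, this labelling has the same sum as $\theta$, so it is admissible. Realize it as $\theta_u$ by Lemma 7, and apply (5). ∎

*Proof of Theorem C(1).* Combine Theorem A, Lemma 2(1) and Lemma 6. ∎

*Proof of Theorem B(1).* Only amalgamation remains. Let $f,g\in\mathcal S$ have a common codomain. Lemma 8 gives $u,v\in\mathcal S$ with
$$\theta_{fu}=\theta_f+\theta_g=\theta_g+\theta_f=\theta_{gv}.$$
By Theorem C(1), there are $u_1,v_1\in\mathcal W$ with $f(uu_1)=g(vv_1)$. ∎

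*Proof of Theorem C(2).* By (5), $\mathcal I$ is a category, and it contains $\mathcal C$. Let $f\in\mathcal I$. The pointwise inverse of $\theta_f$ is admissible, so Lemma 8 gives $u\in\mathcal I$ with $\theta_{fu}=0$. Amalgamating $fu$ with the identity gives $w\in\mathcal W$ with $f(uw)\in\mathcal W$. Hence both $\mathcal W$ and $\mathcal D$ dominate $\mathcal I$.

Conversely, let $\mathcal K$ be a category of grounded maps dominated by a subcategory of $\mathcal C$. Given $f\in\mathcal K$, choose $g,k\in\mathcal K$ with $fg$ and $gk$ cellular. By Lemma 2(4), the composite
$$N_{fgk}(c)\xrightarrow{\ \operatorname{sd}k\ }N_{fg}(c)\xrightarrow{\ \operatorname{sd}g\ }N_f(c)$$
is a homotopy equivalence. The middle space is a ball, so $N_f(c)$ is contractible.

Thus every map in $\mathcal K$ is simple, including $g$. Now (5) and $\theta_{fg}=0$ show that every $\theta_f(c)$ is invertible. ∎

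*Proof of Theorem C(3).* By Lemmas 6 and 7, $\mathcal C=\mathcal S$ if and only if all admissible labellings vanish.

If $\dim\mathbf A\le3$, there are no 4-cells. If $\dim\mathbf A=4$, all values of an admissible labelling are invertible. Conversely, any invertible element and its inverse can be placed on two cells of one 4-dimensional face. If $\dim\mathbf A\ge5$, there is a 4-cell $(\sigma,\alpha)$ with $\dim\alpha=5$, and its label is unrestricted. ∎

## 6. Proof of Theorem B(2)

Let $(A_n)$ be a generic sequence for $\mathcal K$, with projections $p_n:\mathbb A\to A_n$. A *morphism* $\mathbb A\to K$ is some $p_n$ followed by a map in $\mathcal K$. We use two standard properties [IS; So, Appendix A]. Every object is the target of a morphism from $\mathbb A$. Every morphism $\mathbb A\to K$ factors, by a morphism, through every map $M\to K$ in $\mathcal K$.

### 6.1. Categories of simple maps realize $\mathbf A$

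Assume $\mathcal K\subseteq\mathcal S$. Call a marked homeomorphism $h:|B|\to|A|$, not necessarily PL, *adapted* to $f:B\to A$ if $h(N_f(x))=D(x)$ for all vertices $x$. We need two facts.

First, every simple map has an adapted homeomorphism. By induction and (P3), all pieces of $N_f$ are topological balls, so we can cone.

Second, every object $A$ has a map $w:M\to A$ in $\mathcal W$ and an adapted $h$ for which all sets $h(D(z))$, with $z$ a vertex of $M$, are as small as we wish. To see this, let $T$ be a fine iterated barycentric subdivision of $\operatorname{sd}A$, and put $M=\operatorname{sd}T$. Lemma 4, applied to the identity, gives $w$ with $z\in D(w(z))$ for all vertices $z$. Lemma 5, applied to the cell system of $A$, gives an adapted $h$ that preserves the dual cones of $T$. It moves points by at most twice the mesh of $T$.

Suppose we have a marked homeomorphism $H_n:|A_n|\to|\mathbf A|$. Choose $w:M\to A_n$ and $h$ as above, so that the sets $H_nh(D(z))$ are small. For some $m>n$, the bonding map $A_m\to A_n$ equals $wq$ with $q\in\mathcal K$. Let $h_q$ be adapted to $q$, and put $H_m=H_nhh_q$.

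Iterate, and pass to the resulting subsequence. We obtain closed covers of $|\mathbf A|$ by the sets $Z_n(v)=H_n(D(v))$, with these properties:

- their meshes tend to $0$;
- $Z_n(v)$ is the union of the sets $Z_{n+1}(v')$ with $v'\mapsto v$;
- $Z_n(v)$ meets $Z_n(v')$ if and only if $\{v,v'\}\in A_n$;
- $Z_n(v)$ meets $|\alpha|$ if and only if $v\in(A_n)_\alpha$.

Let $\Phi(a)$ be the unique point of $\bigcap_nZ_n(a_n)$. The first two properties make $\Phi$ a continuous surjection. The last two give the equivalences required in §1.1. ∎

### 6.2. The converse

Assume that $\mathcal K$ is closed under division and realizes $\mathbf A$ through $\Phi$. Let $f:B\to A$ be in $\mathcal K$, let $\alpha\in\mathbf A$ have positive dimension, and let $x\in|A_\alpha|$. We show that
$$F=|f|^{-1}(x)\cap|B_\alpha|$$
is contractible. After dividing $f$, we may assume that $x$ is a vertex.

Let $\gamma\subseteq\alpha$ be the smallest face with $x\in A_\gamma$. For an object $K$, let $O(K)$ be $|K_\alpha|$ with all faces $|K_\beta|$, $\gamma\not\subseteq\beta$, removed. The set $O(\mathbf A)$ is convex and open in $|\alpha|$.

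**Step 1: maps to nerves.** For a morphism $q:\mathbb A\to K$, put $Z_q(v)=|\alpha|\cap\Phi(q^{-1}(v))$. Let $\beta\subseteq\alpha$. Since all maps are grounded, $Z_q(v)$ meets $|\beta|$ if and only if $v\in K_\beta$.

For $y\in|\beta|$, the set $\{v:y\in Z_q(v)\}$ is a simplex of $K_\beta$. To see this, factor $q$ through a weld composite $\operatorname{sd}K\to K$. The image of $\Phi^{-1}(y)$ in $\operatorname{sd}K$ consists of pairwise adjacent vertices lying in $\operatorname{sd}K_\beta$. It is therefore a chain, that is, a simplex.

By compactness, for small $\delta>0$ we can define $\phi:|\alpha|\to|K_\alpha|$ by making the barycentric coordinates of $\phi(y)$ proportional to
$$\max\{0,\ \delta-\operatorname{dist}(y,Z_q(v))\},\qquad v\in K_\alpha,$$
and $\phi$ sends each $|\beta|$ into $|K_\beta|$. By Lemma 1(2), $\phi$ has degree $\pm1$ as a map of balls relative to their boundaries.

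**Step 2: a convex set and a homeomorphism.** Take a morphism $r:\mathbb A\to A$. The compact set $Z_r(x)$ lies in $O(\mathbf A)$. Choose a compact convex neighbourhood $\Gamma\subseteq O(\mathbf A)$ of it in $|\alpha|$.

Choose $n$ so large that $r=r_np_n$ for some $r_n\in\mathcal K$, and no $Z_{p_n}(v)$ meets both $\Gamma$ and $|\alpha|\setminus O(\mathbf A)$. This is possible because $\Phi$ is uniformly continuous. Put
$$V=\{v:Z_{p_n}(v)\cap\Gamma\ne\emptyset\},\qquad Y=|(A_n)_\alpha|\cap\bigcup_{v\in V}D(v).$$
Then $Y$ is a compact subset of $O(A_n)$. Choose a vertex $a\in(A_n)_\gamma$ with $r_n(a)=x$. It is interior to the face $\gamma$, and $Z_{p_n}(a)\subseteq Z_r(x)$.

Let $G$ be the open star of $x$ in $A_\alpha$. We claim that there is a marked PL homeomorphism $h:|A_n|\to|A|$ with $h(a)=x$ and $h(Y)\subseteq G$.

Identify both spaces with $|\mathbf A|$. The starrings of $\mathbf A$ at $a$ and at $x$ are isomorphic, so we may assume $a=x$. Let $t$ be the barycentric coordinate of $x$ in the starred complex. Then $O(\mathbf A)=|\alpha|\cap\{t>0\}$. Form two derived subdivisions of the starred complex, deriving the simplices that properly contain $x$ at levels $t=\varepsilon$ and $t=1-\varepsilon$ respectively. The canonical isomorphism between them carries $\{t\ge\varepsilon\}$ onto $\{t\ge1-\varepsilon\}$. For small $\varepsilon$ it is the required $h$.

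**Step 3: lifting through $f$.** By (P1), there is a stellar subdivision $M$ of $A$ such that $h^{-1}M$ is a stellar subdivision of $\operatorname{sd}A_n$. Lemma 4 gives $w:M\to A_n$ in $\mathcal W$ with $h^{-1}(z)\in D(w(z))$ for all vertices $z$. Hence $w(x)=a$, and every vertex $z$ of $M_\alpha$ with $w(z)\in V$ lies in $G$.

Repeated division of $f$ gives $f_1:B_1\to M$ in $\mathcal K$ with $|f_1|=|f|$. Choose a morphism $q:\mathbb A\to B_1$ with $wf_1q=p_n$. Then $Z_q(b)\subseteq Z_{p_n}(wf_1(b))$ for all vertices $b$.

Let $\phi:|\alpha|\to|B_\alpha|$ be the map of Step 1 for $q$. Let $G_0\subseteq G$ be the open star of $x$ in $M_\alpha$, and let $\Omega_0\subseteq\Omega$ be the preimages of $G_0$ and $G$ in $|B_\alpha|$. For small $\delta$,
$$\phi^{-1}(\Omega_0)\subseteq\Gamma,\qquad\phi(\Gamma)\subseteq\Omega.\tag{6}$$

For the first inclusion, let $\phi(y)\in\Omega_0$. Some vertex $b$ of the carrier of $\phi(y)$ has $f_1(b)=x$. So $y$ is within $\delta$ of $Z_{p_n}(a)\subseteq Z_r(x)$, and hence $y\in\Gamma$.

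For the second, let $y\in\Gamma$. If $\delta$ is small, every vertex $b$ of the carrier of $\phi(y)$ has $wf_1(b)\in V$, and so $f_1(b)\in G$. The $x$-coordinate of $A$ is positive at all these points $f_1(b)$, hence also at their convex combination $|f|(\phi(y))$.

**Step 4: degree.** Both $\Omega_0$ and $\Omega$ deformation retract to $F$, since each is the open star of a full subcomplex triangulating $F$. Let $U=\Omega_0\setminus\partial|B_\alpha|$. Then $U\hookrightarrow\Omega$ is a homotopy equivalence. By (6) and the convexity of $\Gamma$, the restriction
$$\psi:\phi^{-1}(U)\to U$$
of $\phi$ is null-homotopic.

The map $\psi$ is also a proper map of oriented manifolds without boundary, of degree $\pm1$ over every component. By Poincaré duality it is onto in homology. So $U$ is connected and acyclic.

Being null-homotopic, $\psi$ lifts to a proper map $\tilde\psi$ into the universal cover of $U$. The degree of $\psi$ at a point is the sum of the degrees of $\tilde\psi$ at the lifts of that point. These summands are all equal, and only finitely many are nonzero because fibres of $\psi$ are compact. Their sum is $\pm1$, so the cover has one sheet.

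Hence $U$ is simply connected and acyclic, and $F\simeq U$ is contractible. ∎

## 7. The Ramsey property and two examples

The Ramsey property says the following. For all objects $A,B$ and every finite number of colours, there is $C$ such that every colouring of $\mathcal D(C,A)$ is constant on $\mathcal D(B,A)\circ g$ for some $g\in\mathcal D(C,B)$.

*Proof of Corollary D.* Let $\dim\mathbf A\le1$. A simple map is a monotone surjection on each subdivided edge, and every such grounded map is a weld composite. So a map $C\to A$ in $\mathcal D$ amounts to choosing, for each edge $\alpha$ of $\mathbf A$, the set of uncollapsed edges of $C_\alpha$. This set must have as many elements as $A_\alpha$ has edges. Composition corresponds to passing to subsets. The assertion is therefore the finite product Ramsey theorem.

Now let $\alpha$ be a maximal face of dimension at least 2. Choose an object $A$ with nonadjacent vertices $a,b$ interior to $|A_\alpha|$. By the disc theorem, a PL homeomorphism supported in the interior of $|A_\alpha|$ exchanges the disjoint balls $D(a)$ and $D(b)$.

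Let $X$ be the simplex on $\{a,b,*\}$. Let $e:A\to X$ fix $a,b$ and send all other vertices to $*$. Let $\bar e$ be $e$ followed by the exchange of $a$ and $b$. Then $e\sim\bar e$. Theorem A gives $u,v:B\to A$ in $\mathcal W$ with
$$u^{-1}(a)=v^{-1}(b),\qquad u^{-1}(b)=v^{-1}(a).$$
Given any $C$, order its vertices. Colour $k:C\to A$ according to whether $\min k^{-1}(a)<\min k^{-1}(b)$. For every $g:C\to B$ in $\mathcal D$, the maps $ug$ and $vg$ have different colours. ∎

**Example 1: $\mathcal W\ne\mathcal D$.** Let $\mathbf A$ be a triangle $abc$, and let $\pi:K\to\mathbf A$ be a weld for a starring at a point $z$ of the edge $ab$. Then $\operatorname{sd}\pi$ is an iterated division of $\pi$.

If it were a weld composite, $\operatorname{sd}K$ would be marked isomorphic to a subdivision of $\operatorname{sd}\mathbf A$. The centre of $\operatorname{sd}\mathbf A$ would then be joined to $a$ and to the midpoint of $ac$ by two edge paths through the interior, meeting only at the centre. In $\operatorname{sd}K$, both endpoints have just one interior neighbour, the barycentre of $azc$. So the centre is that barycentre. By symmetry it is also the barycentre of $bzc$, a contradiction.

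**Example 2: $\mathcal D\ne\mathcal C$.** PL maps with collapsible fibres are closed under composition [C1, §8]. By the proof of Lemma 3, all maps in $\mathcal D$ therefore have collapsible fibres.

Let $\mathbf A$ be a tetrahedron. Let $T$ be a stellar subdivision containing Bing's house $H$ as a full subcomplex in its interior. Recall that $H$ is contractible but not collapsible, and that its regular neighbourhood is a 3-ball.

Identify all vertices of $\operatorname{sd}H$ in $\operatorname{sd}T$. This replaces the derived neighbourhood of $H$ by the cone on its boundary, so the quotient is a triangulation of $\mathbf A$. One fibre of the quotient map is $H$. Each other fibre is a point or a copy of a simplex $\tau\cap H$ with $\tau\in T$. The map is therefore simple, hence cellular by Theorem C(3), but it is not in $\mathcal D$. By (P1), further divisions make both its domain and its codomain stellar subdivisions of $\mathbf A$, without changing its fibres.
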